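\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\re}{Re}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}

\title{Ladder operators for confining potentials and the full symmetry algebra of superintegrable systems separable in cartesian coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All integrals of motion, of any order, are determined for a quantum Hamiltonian on $\mathbb{R}^d$ that separates in cartesian coordinates into smooth confining potentials. They are sums of products of ladder operators, they form a finitely generated algebra, and the decomposition of every energy level under this algebra is obtained. For arbitrary rational extensions of the harmonic oscillator, each level is a single irreducible representation, and the levels are exactly the finite-dimensional irreducible representations obeying a positivity condition. Conversely, rational extensions are the only even confining potentials $V$ for which all levels of $-\Delta+V(x)+V(y)$ are irreducible. For one-step extensions with a common frequency, the least order of the integrals needed to make all levels irreducible is $m_{\max}+m_{\min}+1$ in every dimension $d\ge2$.
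\end{abstract}

\section{INTRODUCTION}

Among exactly solvable quantum potentials, the rational extensions of the harmonic oscillator are distinguished by a spectrum that is equidistant except for finitely many missing levels. They arise from Darboux--Crum transformations \cite{crum,adler}, and their bound states are expressed through Hermite exceptional orthogonal polynomials (EOP) \cite{ggm}. Like the potentials obtained from closed dressing chains \cite{veselov}, they have ladder operators that close a polynomial Heisenberg algebra \cite{carballo}.

Products of ladder operators in different variables give integrals of motion for Hamiltonians separable in cartesian coordinates \cite{marquette10}. Such integrals are hard to find by solving the determining equations, as the third-order classification already shows \cite{gravel}. Marquette, Sajedi, and Winternitz \cite{msw} observed that all the known planar superintegrable systems of this type can be built from one-dimensional operator algebras. These constructions produce some integrals, but do not say whether there are others.

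The choice of integrals matters for the spectrum. For the one-step extension labelled by an even integer $m$, the standard ladder operators give an algebra whose representations miss part of it \cite{mq13a}. Marquette and Quesne \cite{mq13} then introduced ladder operators of order $m+1$, which shift the energy by $m+1$ level spacings. With them they recovered all the levels of two planar systems from finite-dimensional unitary irreducible representations (unirreps). The method was extended to multi-step extensions \cite{mq14} and, by Latini, Marquette, and Zhang, to higher dimensions \cite{lmz}. In all three works, a level is in general a sum of several unirreps. In one dimension, the ladder operators of rational extensions are by now well understood. Cari\~nena and Plyushchay \cite{cp} found a spectrum-generating set, G\'omez-Ullate, Grandati, McIntyre, and Milson \cite{ggmm} classified them, and Kasman and Milson \cite{km} described the corresponding operator algebra.

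Our aim here is to solve the problem of Ref.~\cite{mq13} for the algebra of \emph{all} integrals, in any dimension and for arbitrary smooth confining potentials. We neither assume that ladder operators exist nor restrict the order of the integrals or the growth of their coefficients. We find this algebra, prove that it is finitely generated, and decompose every level under it. For rational extensions, each level turns out to be one unirrep, and the algebra determines the spectrum exactly. Both properties fail for some other potentials. Finally, the suggestion made in Ref.~\cite{mq13}, that integrals of more than the lowest order may be needed to explain the degeneracies, is turned into an exact threshold.

In Sec.~II, the ladder operators of a confining potential are analyzed, and those of the type found in Ref.~\cite{mq13} are shown to characterize rational extensions (Theorem~\ref{th1}). In Sec.~III, we obtain the symmetry algebra (Theorem~\ref{th2}), its representations in the rational case (Theorem~\ref{th3}), and the order of the integrals required (Theorem~\ref{th4}). Section~IV is the conclusion.

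\section{LADDER OPERATORS FOR AN ARBITRARY CONFINING POTENTIAL}

Let
\begin{equation}
 h=-\frac{d^2}{dx^2}+V(x),\qquad x\in\mathbb{R},
\end{equation}
where $V$ is \emph{confining}, by which we mean real, $C^\infty$, and tending to $+\infty$ as $|x|\to\infty$. We use the following facts from Weyl theory \cite{teschl}. The spectrum $\Sigma$ consists of simple eigenvalues $E$, with real normalized eigenfunctions $\psi_E$. For $E\in\C$, let $\Sol(E)$ be the two-dimensional space of solutions of $hu=Eu$. Those that are square integrable at $\pm\infty$ form a line, spanned by a function $u_\pm(\cdot,E)$ that can be chosen locally holomorphic in $E$. Write $\W(u,v)=uv'-u'v$. If two holomorphic families $u_\pm$ in these lines take the same value $\psi$ at $E_0$ (possibly $\psi=0$), Green's formula gives
\begin{equation}
 \frac{d}{dE}\W(u_+,u_-)\Big|_{E=E_0}=-\int_{-\infty}^\infty\psi^2\,dx. \label{green}
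\end{equation}

Throughout, differential operators have arbitrary complex $C^\infty$ coefficients, and $\dagger$ is the formal adjoint. Any such operator in $x$ can be written uniquely as $L=\sum_j(\alpha_j+\beta_j\,d/dx)h^j$, so that
\begin{equation}
 Lu=\alpha(x,E)u+\beta(x,E)u',\qquad u\in\Sol(E), \label{ab}
\end{equation}
with $\alpha$ and $\beta$ polynomial in $E$. In particular, $L$ annihilates $\Sol(E)$ if and only if $L=L'(h-E)$ for some $L'$.

We call $L$ a \emph{ladder operator of step} $\lambda\in\C$ if $[h,L]=\lambda L$. The highest-order term of this equation shows that a nonzero ladder operator has a constant leading coefficient. Its kernel therefore has dimension $\ord L$.

\subsection{Action on square-integrable solutions}

Let us first show that \emph{a ladder operator of step $\lambda$ maps $u_\pm(\cdot,E)$ to a multiple of $u_\pm(\cdot,E+\lambda)$}. The argument is modelled on Bennewitz's proof of the local Borg--Marchenko theorem \cite{bennewitz}.

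It is enough to treat $+\infty$ and to assume $V\ge0$. For $z\notin[0,\infty)$, let $u(x,z)$ be the solution $u_+$ normalized by $u(0,z)=1$. The Weyl function $M(z)=u'(0,z)$ is a Herglotz function whose measure is carried by $[0,\infty)$. Hence $M(z)=O(1+|z|^2)$ at distance at least one from this half-line. Put $E=-\kappa^2$ and
\begin{equation}
 F(\kappa)=\W\bigl(Lu(\cdot,E),\,u(\cdot,E+\lambda)\bigr),
\end{equation}
which does not depend on $x$. Evaluated at $x=0$, it is a polynomial in $E$, $M(E)$, and $M(E+\lambda)$. Since the distance from $-\kappa^2$ to $[0,\infty)$ is at least $(\re\kappa)^2$, the function $F$ is holomorphic and polynomially bounded in some half-plane $\re\kappa\ge\kappa_0>0$.

Now let $\kappa$ be real and large, and let $|z+\kappa^2|\le|\lambda|+1$. The function $\rho=|u(x,z)|^2$ is integrable on $[0,\infty)$ and satisfies $\rho''\ge2(V-\re z)\rho\ge\kappa^2\rho$. The maximum principle gives $|u(x,z)|\le e^{-\kappa x/2}$. By the differential equation, each $x$-derivative of $u$ obeys the same bound at a fixed point $x=a>0$, up to a constant and a power of $\kappa$. Evaluating $F$ at $x=a$, with $a$ arbitrary, we see that $F$ decays faster than every exponential on the real axis.

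Choose $n$ such that $G=F/\kappa^n$ is bounded in the half-plane. The Phragm\'en--Lindel\"of principle, applied in the two quadrants and then in the half-plane, gives $|G(\kappa)e^{a(\kappa-\kappa_0)}|\le\sup|G|$ for every $a>0$. Thus $F=0$. Analytic continuation of the families $u_+$ proves the assertion for all $E\in\C$.

This has three consequences.

(a) \emph{Every step of a nonzero ladder operator is a difference of eigenvalues.} Indeed, $L\psi_E$ is square integrable, and it vanishes for only finitely many $E\in\Sigma$. In particular, steps are real.

(b) \emph{An operator $L$ commuting with $h$ is a polynomial in $h$.} Here $L\psi_E$ is a multiple of $\psi_E$, so $\beta(x,E)$ vanishes at the zeros of $\psi_E$. If $\ord L$ were odd, the leading coefficient of $\beta$ in $E$ would be a nonzero constant, and $\beta(\cdot,E)$ would have no zero in $[0,1]$ for large $E$. But $\psi_E$ has one, by Sturm comparison. So the order is even, and we may subtract a multiple of a power of $h$ and use induction.

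(c) \emph{If $(\ad h-\lambda)^2Y=0$, then $(\ad h-\lambda)Y=0$.} Suppose that $L=(\ad h-\lambda)Y\ne0$. By (a) and (b), $Z=L^\dagger Y$ satisfies $[h,Z]=L^\dagger L=Q(h)$ for a nonzero polynomial $Q$. Then
\begin{equation}
 w_\pm=Zu_\pm-Q(E)\,\partial_Eu_\pm
\end{equation}
belongs to $\Sol(E)$. The argument above applies to $\W(w_\pm,u_\pm)$, since Cauchy's estimate provides the bounds for $M'$ and $\partial_zu$. Hence $w_\pm$ is a multiple of $u_\pm$, a property that does not depend on the normalization. At $E_0\in\Sigma$, normalize so that $u_+=u_-=\psi_{E_0}$. Then
\[
 0=\W(w_--w_+,\psi_{E_0})=Q(E_0)\frac{d}{dE}\W(u_+,u_-)\Big|_{E=E_0}=-Q(E_0),
\]
by Eq.~(\ref{green}). Thus $Q$ has infinitely many zeros, which is a contradiction.

\subsection{Ladder operators of lowest order}

Since we can take products and adjoints, the steps of the nonzero ladder operators form a subgroup $\Gamma$ of $\mathbb{R}$. For $\gamma\in\Gamma$, choose a nonzero ladder operator $L_\gamma$ of step $\gamma$ and of lowest order. By (b), the map $L\mapsto L_\gamma^\dagger L$ identifies the ladder operators of step $\gamma$ with an ideal of $\C[h]$. They are therefore exactly the operators $L_\gamma\,p(h)$, with $p$ a polynomial. We take $L_\gamma$ monic, hence real, for $\gamma\ge0$, and we set $L_{-\gamma}=L_\gamma^\dagger$. Then
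\begin{equation}
 L_\gamma^\dagger L_\gamma=Q_\gamma(h),\qquad Q_{-\gamma}(E+\gamma)=Q_\gamma(E),
\end{equation}
where $Q_\gamma$ is monic of degree $\ord L_\gamma$. By minimality, $L_\gamma$ annihilates no space $\Sol(E)$.

Let us next prove that
\begin{equation}
 \W(L_\gamma u,L_\gamma v)=Q_\gamma(E)\,\W(u,v),\qquad u,v\in\Sol(E). \label{det}
\end{equation}
In terms of initial data at $x=0$, the maps $L_\gamma:\Sol(E)\to\Sol(E+\gamma)$ and $L_{-\gamma}:\Sol(E+\gamma)\to\Sol(E)$ are polynomial matrices $T(E)$ and $\tilde T(E)$. Neither vanishes for any $E$, and $\tilde TT=Q_\gamma$. From $(\det T)\,\tilde T=Q_\gamma\operatorname{adj}T$, we see that $\det T$ and $Q_\gamma$ have the same zeros with the same multiplicities. Equation~(\ref{ab}) gives $\det T=\alpha^2+(E-V)\beta^2+\alpha\beta'-\alpha'\beta$, which is monic in $E$. So $\det T=Q_\gamma$, as required.

On applying Eq.~(\ref{det}) to $u_\pm$ and using Eq.~(\ref{green}) on both sides, we get $\|L_\gamma\psi_E\|^2=Q_\gamma(E)$. Therefore
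\begin{equation}
 L_\gamma\psi_E=\pm\sqrt{Q_\gamma(E)}\;\psi_{E+\gamma},\qquad E\in\Sigma, \label{action}
\end{equation}
where $Q_\gamma(E)=0$ if $E+\gamma\notin\Sigma$. As $L_{-\gamma}L_\gamma=Q_\gamma(h)$, the same sign occurs for $L_{-\gamma}\psi_{E+\gamma}$. So the formal adjoint is the true adjoint on the span of the eigenfunctions.

We say that two complex numbers $E$ and $E+\gamma$ are \emph{linked}, and write $E\sim E+\gamma$, if $\gamma\in\Gamma$ and $Q_\gamma(E)\neq0$. By Eq.~(\ref{det}), this holds if and only if some ladder operator maps $\Sol(E)$ onto $\Sol(E+\gamma)$. Linking is thus an equivalence relation. By Eq.~(\ref{action}), $\Sigma$ is a union of classes.

Suppose that $\Gamma$ contains some $\gamma>0$. The lowest eigenvalue in any coset of $\gamma\Z$ is a zero of $Q_{-\gamma}$, so $\Sigma$ meets finitely many cosets. By (a), $\Gamma/\gamma\Z$ is finite, and hence
\begin{equation}
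 \Gamma=\omega\Z,\qquad\omega>0.
\end{equation}
The lowest element of each class in $\Sigma$ is a zero of $Q_{-\omega}$, so $\Sigma$ consists of at most $\ord L_\omega$ classes. Moreover, $E\sim E+\omega$ for all but finitely many $E\in\C$. Hence $\Sigma$ contains an infinite progression of step $\omega$. This progression meets $k$ cosets of $k\omega\Z$, and each of them contributes a zero of $Q_{-k\omega}$. Thus
\begin{equation}
 \ord L_{\pm k\omega}\ge k,\qquad k=1,2,\ldots. \label{lower}
\end{equation}

\subsection{Rationally-extended harmonic oscillators}

We recall Crum's construction \cite{crum}. If the Wronskian $\W$ of $j$ bound states has no real zero, \emph{deleting} them means replacing $V$ by $V-2(\ln\W)''$. The two Hamiltonians are intertwined by the monic operator of order $j$ that annihilates these states. The result is the same whether the states are deleted at once or in successive groups. The $j$ lowest states can always be deleted, and the images of the others are then the bound states of the new Hamiltonian.

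Let $K$ be a finite set of positive integers such that the Wronskian $W_K$ of the Hermite polynomials $H_k$, $k\in K$, has no real zero. Deleting the corresponding oscillator states gives
\begin{equation}
 h_K=-\frac{d^2}{dx^2}+x^2+2|K|-2(\ln W_K)''.
\end{equation}
Its eigenvalues are $2\nu+1$, with $\nu\in S=\{0,1,2,\ldots\}\setminus K$. Its eigenfunctions, now written $\psi_\nu$, are $e^{-x^2/2}/W_K$ times Hermite EOP, and $\psi_\nu\psi_{\nu'}$ has parity $(-1)^{\nu-\nu'}$ \cite{adler,ggm}. The polynomial $W_K$ is even, of degree at least $|K|$. By a \emph{rational extension} we mean any $h_K$, up to a translation and a rescaling of $x$ and an additive constant. The oscillator is $K=\emptyset$. The one-step extension of Ref.~\cite{mq13} is $K=\{1,\ldots,m\}$, for which $\deg W_K=m$.

Let $j$ be larger than every element of $K$. Deleting the oscillator states $\{0,\ldots,j-1\}\cup(K+j)$ gives $h_K+2j$. The same set is obtained by deleting first $K$ and then the $j$ states $S\setminus(S+j)$. So $h_K$ has a ladder operator of order $j$ and step $-2j$, as is known from Refs.~\cite{mq14,cp,ggmm}. It follows that $\Gamma=2\Z$. By Eq.~(\ref{lower}), this operator is $\pm L_{-2j}$, and
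\begin{equation}
 Q_{-2j}(2\nu+1)=2^j\prod_{\mu\in S\setminus(S+j)}(\nu-\mu). \label{Qrat}
\end{equation}
For $K=\{1,\ldots,m\}$ and $j=m+1$, it is the operator $c$ of Ref.~\cite{mq13}, up to sign. Equation~(\ref{Qrat}) links each $\nu\in S$ to $\nu+j$ for all large $j$. Hence all the eigenvalues are linked.

Let us now show that no other potential behaves in this way.

\begin{theorem}\label{th1}
For a confining potential with $\Gamma=\omega\Z$, $\omega>0$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $h$ is a rational extension;
\item[\rm(ii)] $\ord L_{k\omega}=k$ for some $k\ge1$;
\item[\rm(iii)] $V$ is even about some point and all the eigenvalues are linked.
\end{itemize}
\end{theorem}

We have just seen that (i) implies (iii). Assume (iii), with $V$ even about $0$, and take $u_-(x,E)=u_+(-x,E)$. By Eq.~(\ref{green}), $D(E)=\W(u_+,u_-)$ has simple zeros, located at the eigenvalues. Reflection maps $L_\gamma$ to $\pm L_\gamma$. So, writing locally $L_\gamma u_+(\cdot,E)=c(E)u_+(\cdot,E+\gamma)$, we get from Eq.~(\ref{det})
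\begin{equation}
 Q_\gamma(E)D(E)=\pm c(E)^2D(E+\gamma).
\end{equation}
If $E\notin\Sigma$, then $c(E)\neq0$, since otherwise $L_\gamma$ would annihilate the basis $u_\pm$ of $\Sol(E)$. The zeros of $Q_\gamma$ outside $\Sigma$ are therefore simple, and they are the points $E\notin\Sigma$ with $E+\gamma\in\Sigma$.

Now $\Sigma$ lies in one coset of $\omega\Z$ and contains all its large elements. For $\gamma=k\omega$ with $k$ large, we have $\Sigma+\gamma\subset\Sigma$, and there are exactly $k$ such points. There is no zero in $\Sigma$, because all eigenvalues are linked. This gives (ii).

Assume next (ii). After a rescaling and a shift, $\omega=2$ and the lowest eigenvalue is $1$. We label energies by $\nu$, where $E=2\nu+1$. The $k$ zeros used to prove Eq.~(\ref{lower}) are now all the zeros of $Q_{-2k}$. Hence the spectrum lies in a single coset of $2\Z$, and it is labelled by a set $S=\{0,1,\ldots\}\setminus K$ with $K$ finite. The zeros of $Q_{-2k}$ are simple, and they are the lowest elements of $S$ in each residue class modulo $k$.

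It follows that $\nu\sim\nu+k\sim\nu+2k\sim\cdots$ for $\nu\in S$, and that $\nu\sim\nu-k\sim\nu-2k\sim\cdots$ for $\nu\notin S$. Since $\nu\sim\nu+1$ whenever $|\nu|$ is large, the classes are $S$, $\Z\setminus S$, and the other cosets of $\Z$ in $\C$.

Fix $N\ge1$ larger than every element of $K$, and let $j\ge N$. Then $S+j\subset S$, and the zeros of $Q_{-2j}$ are the $j$ points of $S\setminus(S+j)$. Let $\nu$ be one of them, and let $n$ be the least positive integer with $\nu-nk\notin S$. The operator $L=L_{2nk-2j}(L_{-2k})^n$ has step $-2j$, and
\[
 L^\dagger L=Q_{2nk-2j}(h-2nk)\prod_{t=0}^{n-1}Q_{-2k}(h-2tk).
\]
At $\nu$, only the factor with $t=n-1$ vanishes, and its zero is simple. Since $Q_{-2j}$ divides this polynomial, all its zeros are simple. Thus $L_{-2j}$ has order $j$, and its kernel is spanned by the bound states $S\setminus(S+j)$. In other words, deleting these states turns $h$ into $h+2j$, and takes $\psi_{\nu+j}$ to a multiple of $\psi_\nu$.

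Let $h^{(n)}$ be obtained from $h$ by deleting all states with $\nu<n$. The last result gives $h^{(N+j)}=h^{(N)}+2j$ for all $j\ge N$, so that $h^{(2N+1)}=h^{(2N)}+2$. The ground state $\psi$ of $h^{(2N)}$ therefore satisfies $(\ln\psi)''=-1$, and $h^{(2N)}$ is a harmonic oscillator. Finally, the case $j=2N$ shows that $h+4N$ is obtained from this oscillator by deleting its excited states labelled by $K$. This proves (i).

\section{APPLICATION TO SUPERINTEGRABLE SYSTEMS IN ANY DIMENSION}

Let
\begin{equation}
 H=h_1+\cdots+h_d,\qquad h_i=-\frac{\partial^2}{\partial x_i^2}+V_i(x_i), \label{H}
\end{equation}
with all $V_i$ confining. Denote by $\fA$ the algebra of all differential operators on $\mathbb{R}^d$ that commute with $H$. A \emph{level} is an eigenspace of $H$. It is spanned by the products $\Psi_{\mathbf E}=\prod_i\psi^{(i)}_{E_i}(x_i)$ with a given value of $E_1+\cdots+E_d$. In the notation of Sec.~II, put
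\begin{equation}
 \Lambda=\Bigl\{\gamma\in\Gamma_1\times\cdots\times\Gamma_d \Bigm| \sum_i\gamma_i=0\Bigr\},\qquad
 I_\gamma=L^{(1)}_{\gamma_1}\cdots L^{(d)}_{\gamma_d}.
\end{equation}
Each $I_\gamma$ with $\gamma\in\Lambda$ is an integral of motion.

\subsection{Combination of arbitrary confining potentials}

Let us show that these integrals account for all the others.

\begin{theorem}\label{th2}
For every Hamiltonian (\ref{H}),
\begin{equation}
 \fA=\bigoplus_{\gamma\in\Lambda}I_\gamma\,\C[h_1,\ldots,h_d], \label{algebra}
\end{equation}
and this algebra is finitely generated. Each level is a direct sum of pairwise inequivalent unirreps of $\fA$, spanned by product states. Two states $\Psi_{\mathbf E}$ and $\Psi_{\mathbf E'}$ of a level lie in the same unirrep if and only if $E_i\sim E_i'$ for all $i$. If all $\Gamma_i=\omega_i\Z$ are nonzero, no level contains more than $\prod_i\ord L^{(i)}_{\omega_i}$ unirreps.
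\end{theorem}

In particular, a planar system of this kind has an integral that is not a polynomial in $h_1$ and $h_2$ if and only if both axes have ladder operators with a common nonzero step.

To prove Eq.~(\ref{algebra}), let $\fA_N$ be the space of integrals whose order in each separate variable is at most $N$. The principal symbol $\sigma(x,p)$ of an integral satisfies $p\cdot\partial_x\sigma=0$, so it is a Killing tensor of Euclidean space. Killing tensors of a given degree form a finite-dimensional space. Hence $\fA_N$ is finite-dimensional.

For $X\in\fA_N$, the operator $[h_i,X]$ is again an integral, and its order in $x_j$ is at most $N$ for $j\ne i$. The same holds for its order in $x_i$, because
\begin{equation}
 [h_i,X]=-\sum_{j\neq i}[h_j,X].
\end{equation}
So the commuting maps $\ad h_i$ preserve $\fA_N$.

Expand $X$ in the derivatives with respect to the variables other than $x_i$. The coefficients are ordinary differential operators in $x_i$ depending on parameters, and $\ad h_i$ acts on each of them separately. By property (c) of Sec.~II\,A, $\ad h_i$ is diagonalizable on $\fA_N$. Thus $\fA_N$ is spanned by joint eigenvectors, whose eigenvalues $\gamma_i$ add up to zero.

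For such an eigenvector $X\ne0$, each coefficient in the expansion with $i=1$ is a ladder operator of step $\gamma_1$. So $\gamma_1\in\Gamma_1$ and $X=\sum_nL^{(1)}_{\gamma_1}h_1^nX_n$, where the $X_n$ are uniquely determined operators in the other variables. They are joint eigenvectors of the other $\ad h_j$. Induction on the number of variables gives $X=I_\gamma P(h_1,\ldots,h_d)$, which proves Eq.~(\ref{algebra}).

Together with Eq.~(\ref{lower}), this argument also shows that
\begin{equation}
 |\gamma_i|\le N\omega_i\quad\text{whenever $I_\gamma$ occurs in an integral of order at most $N$.} \label{reach}
\end{equation}

By Eq.~(\ref{action}), $\fA$ acts unitarily on each level, and $I_\gamma\Psi_{\mathbf E}$ is a nonzero multiple of $\Psi_{\mathbf E+\gamma}$ exactly when $E_i\sim E_i+\gamma_i$ for all $i$. Otherwise it vanishes. Distinct product states have distinct joint eigenvalues for the $h_i$. Invariant subspaces are therefore spanned by product states, and different components are inequivalent. The statements about levels follow, the last one from the bound on the number of classes in Sec.~II\,B.

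It remains to prove finite generation. Consider first one variable, with $\Gamma=\omega\Z\ne0$, and let $R$ bound the moduli of the zeros of $Q_\omega$. For steps $\gamma'$ and $\gamma''$ with $\gamma'\gamma''\ge0$, write $L_{\gamma''}L_{\gamma'}=L_{\gamma'+\gamma''}\,p(h)$. We claim that
\begin{equation}
 p(E)=0\quad\Longrightarrow\quad\gamma'\ne0\ \text{ and }\ |\re E+\gamma'|\le R. \label{window}
\end{equation}
Indeed, if $p(E)=0$, the product annihilates $\Sol(E)$. Neither factor annihilates a whole solution space, so neither is invertible on the relevant one. Thus $E+\gamma'$ is linked neither to $E$ nor to $E+\gamma'+\gamma''$. By transitivity, there is a pair $z\not\sim z+\omega$ on each side of $E+\gamma'$. Such a $z$ is a zero of $Q_\omega$, and the claim follows.

By Gordan's lemma, the intersection of the lattice $\Lambda$ with each closed orthant is a finitely generated monoid. Fix nonzero generators $\eta$ for these monoids, and an integer
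\[
 T>1+\sum_i\bigl(1+2R_i/\omega_i\bigr),
\]
where the sum runs over the $i$ with $\Gamma_i\ne0$. All but finitely many $\gamma\in\Lambda$ have an expansion in the generators of their orthant in which some $\eta$ occurs at least $T$ times. For such a $\gamma$, write
\[
 I_{\gamma-t\eta}\,I_{t\eta}=I_\gamma\,P_t(h_1,\ldots,h_d),\qquad t=1,\ldots,T-1.
\]
Each $P_t$ is a product of one-variable polynomials of the type in Eq.~(\ref{window}). At a given point of $\C^d$, the $i$th factor vanishes for at most $1+2R_i/\omega_i$ values of $t$, and for none if $\eta_i=0$. So the $P_t$ have no common zero.

By the Nullstellensatz, there are polynomials $U_t$ with $\sum_tP_tU_t=1$, and then
\begin{equation}
 I_\gamma=\sum_{t=1}^{T-1}I_{\gamma-t\eta}\,I_{t\eta}\,U_t(h_1,\ldots,h_d).
\end{equation}
Both $t\eta$ and $\gamma-t\eta$ have smaller $\ell^1$ norm than $\gamma$. By induction, the $h_i$ and finitely many $I_\gamma$ generate $\fA$. This completes the proof of Theorem~\ref{th2}.

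\subsection{Combination of rationally-extended oscillators}

The algebra $\fA$ contains the operators $L^{(i)\dagger}_\gamma L^{(i)}_\gamma=Q^{(i)}_\gamma(h_i)$, for $\gamma\in\Gamma_i$. Let us call a finite-dimensional representation \emph{positive} if all their eigenvalues are nonnegative. Every level is positive, by Eq.~(\ref{action}). Some condition of this kind is needed to select the physical representations, since even the algebra of the isotropic oscillator has unirreps with negative energy.

\begin{theorem}\label{th3}
Let $h_1,\ldots,h_d$ be rational extensions with arbitrary frequencies. Then each level of $H$ is a single unirrep of $\fA$, and every positive finite-dimensional irreducible representation of $\fA$ is equivalent to exactly one level.

Conversely, if $V$ is even and confining and every level of $-\Delta+V(x)+V(y)$ is irreducible, then $V$ is a rational extension.
\end{theorem}

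The first assertion follows from Theorem~\ref{th2}, because all eigenvalues of a rational extension are linked.

For the second, we begin with the usual weight-module argument. A finite-dimensional irreducible representation contains a joint eigenvector of the $h_i$, with eigenvalues $\mathbf E\in\C^d$. It is therefore a quotient of $\fA/\sum_i\fA(h_i-E_i)$. By Eq.~(\ref{algebra}), this module is spanned by the images of the $I_\gamma$, which have distinct weights $\mathbf E+\gamma$. Every proper submodule is a sum of weight spaces other than that of $\mathbf E$, so there is only one irreducible quotient. Hence the representation is determined by $\mathbf E$, and it suffices to show that positivity forces $E_i\in\Sigma_i$.

Normalize $h_i$ as $h_K$ and write $E_i=2\nu+1$. For large $j$, the set $S\setminus(S+j)$ is the disjoint union of $\{0,\ldots,j-1\}\setminus K$ and $K+j$. If $\nu\notin S$, the expression in Eq.~(\ref{Qrat}) does not vanish, and
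\begin{equation}
 \frac{Q_{-2j-2}(E_i)}{Q_{-2j}(E_i)}=2(\nu-j)\prod_{k\in K}\frac{\nu-k-j-1}{\nu-k-j}=-2j+O(1).
\end{equation}
For large $j$ this ratio cannot be positive. So $\nu\in S$, as required.

For the converse, note that $\psi_E(x)\psi_{E'}(y)$ and $\psi_{E'}(x)\psi_E(y)$ lie in the same level. By Theorem~\ref{th2}, irreducibility gives $E\sim E'$ for all eigenvalues, and Theorem~\ref{th1} applies. Theorem~\ref{th3} is thus proved.

It is natural to ask whether the first part holds for all superintegrable systems (\ref{H}). The potentials of Mielnik \cite{mielnik} and of Abraham and Moses \cite{am} show that it does not. Let $h_0$ be the oscillator, $a^\dagger=-d/dx+x$, and
\begin{equation}
 \phi=e^{x^2/2}(1+\theta\operatorname{erf}x),\qquad A=\frac{d}{dx}-\frac{\phi'}{\phi},\qquad h_\theta=AA^\dagger-1,\qquad0<\theta\le1,
\end{equation}
so that $A^\dagger A=h_0+1$. The potential $x^2-2(\ln\phi)''$ is confining and not rational. Its spectrum is $\{1,3,5,\ldots\}$, together with the eigenvalue $-1$, with eigenfunction $1/\phi$, when $\theta<1$.

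The ladder operator $A(a^\dagger)^kA^\dagger$ has step $2k$ and order $k+2$. By Theorem~\ref{th1}, it equals $\pm L_{2k}$. The products of these operators and their adjoints can be computed from $A^\dagger A=h_0+1$ alone. Hence the algebras $\fA$ of the systems $h_\theta(x)+h_0(y)$ are isomorphic for all $0<\theta\le1$, by isomorphisms respecting $\dagger$, $h_1$, and $h_2$.

Yet zero is a level only when $\theta<1$, so the algebra does not determine the spectrum. Moreover, when $\theta<1$ the state $1/\phi$ is annihilated by all $L_\gamma$ with $\gamma\neq0$, and each level $2n$, $n\ge1$, splits into unirreps of dimensions $1$ and $n$. When $\theta=1$, all eigenvalues are linked, so evenness cannot be dropped from the converse either.

\subsection{Order of the integrals needed for irreducibility}

Let $N_*$ be the least $N$ such that the integrals of order at most $N$ act irreducibly on every level. We now take all frequencies equal, with $h_i=h_{K_i}$, and label the product states by $(\nu_1,\ldots,\nu_d)\in S_1\times\cdots\times S_d$.

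\begin{theorem}\label{th4}
Let $d=2$ and $w_i=\deg W_{K_i}$, with $w_1+w_2>0$. Then
\begin{equation}
 N_*\le1+\max\bigl(w_1+|K_2|,\;w_2+|K_1|\bigr)\le w_1+w_2+1. \label{upper}
\end{equation}
For one-step extensions $K_i=\{1,\ldots,m_i\}$ in any dimension $d\ge2$, with even $m_1\ge\cdots\ge m_d\ge0$ and $m_1>0$,
\begin{equation}
 N_*=m_1+m_d+1. \label{exact}
\end{equation}
In particular, the bound $w_1+w_2+1$ is attained for every possible pair $(w_1,w_2)$.
\end{theorem}

The two systems of Ref.~\cite{mq13} thus have $N_*=m+1$ and $N_*=m_1+m_2+1$. The integrals $I_\pm$ used there have orders $2m+2$ and $2(m_1+1)(m_2+1)$, and they leave all high levels reducible.

The proof uses two published results. The first is the recurrence relation for Hermite EOP \cite{duran,gkkm}: if $f$ is a polynomial and $W_K$ divides $f'$, then $f\psi_a$ is a linear combination of the $\psi_b$ with $|b-a|\le\deg f$. Let us call such an $f$ \emph{admissible}. The second is due to Gesztesy, Simon, and Teschl \cite{gst}: for two eigenfunctions with $a<b$, the number of real zeros of $\W(\psi_a,\psi_b)$ equals the number of eigenvalues strictly between theirs.

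Let us first build integrals of low order from admissible polynomials. Let $f$ be admissible for $h_1$, of degree at most $N$ and of parity $(-1)^N$. The operator $\prod_k(\ad h_1-2k)f$, with $k=-N,-N+2,\ldots,N$, annihilates every eigenfunction, so it is zero. Hence $f=\sum_kf_k$, where $f_k$ is a ladder operator of step $2k$.

The coefficient of $t^j$ in $\sum_ke^{kt}f_k$ is proportional to $(\ad h_1)^jf$, which has order at most $j$. This property survives division by $\cosh^Nt$ and the substitution $\tau=\tanh t$. We obtain
\begin{equation}
 \sum_{r=0}^N(1+\tau)^r(1-\tau)^{N-r}f_{2r-N}=\sum_{j=0}^NF_j\tau^j,\qquad\ord F_j\le j.
\end{equation}
Define $g_k$ and $G_j$ in the same way from a polynomial $g(x_2)$ that is admissible for $h_2$, of degree at most $N$ and of parity $(-1)^N$. Then
\begin{equation}
 X=\sum_{j=0}^N(-1)^j\binom Nj^{-1}F_jG_{N-j}=2^N\sum_{r=0}^N(-1)^r\binom Nr^{-1}f_{2r-N}\,g_{N-2r}. \label{X}
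\end{equation}

To check this identity, consider the classical pairing of polynomials of degree at most $N$,
\[
 \Bigl\langle\sum_j A_j\tau^j,\sum_j B_j\tau^j\Bigr\rangle=\sum_j(-1)^j\binom Nj^{-1}A_jB_{N-j}.
\]
The pairing of $[s(1+\tau)+1-\tau]^N$ with $[s'(1+\tau)+1-\tau]^N$ is $2^N(s'-s)^N$. On comparing powers of $s$ and $s'$, we find that $e_r=(1+\tau)^r(1-\tau)^{N-r}$ satisfies $\langle e_r,e_{r'}\rangle=(-1)^r2^N\binom Nr^{-1}\delta_{r+r',N}$. This gives Eq.~(\ref{X}).

The first expression for $X$ shows that its order is at most $N$, and the second that it commutes with $H$. Its matrix elements between the states $(a,n-a)$ and $(b,n-b)$, in either direction, are nonzero multiples of
\begin{equation}
 \int f\,\psi^{(1)}_a\psi^{(1)}_b\,dx_1\int g\,\psi^{(2)}_{n-a}\psi^{(2)}_{n-b}\,dx_2. \label{me}
\end{equation}

Now let these be consecutive states of a level, with $a<b$. If $c\in S_1$ and $a<c<b$, then $n-c\in K_2$. So there are at most $|K_2|$ such $c$, and $\W(\psi^{(1)}_a,\psi^{(1)}_b)$ has at most $|K_2|$ real zeros. Let $p$ be the monic polynomial with simple zeros at the points where this Wronskian changes sign, and take $f'=pW_{K_1}$. Integration by parts gives
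\begin{equation}
 2(b-a)\int f\,\psi^{(1)}_a\psi^{(1)}_b\,dx_1=\int p\,W_{K_1}\,\W\bigl(\psi^{(1)}_a,\psi^{(1)}_b\bigr)\,dx_1\neq0,
\end{equation}
because the last integrand has constant sign. We may replace $f$ by its part of parity $(-1)^{b-a}$, which is still admissible and has degree at most $w_1+|K_2|+1$.

In the same way we find $g$, of the same parity and of degree at most $w_2+|K_1|+1$, for which the second factor in Eq.~(\ref{me}) is nonzero. Taking $N=\max(\deg f,\deg g)$, we get an integral $X$ that connects the two states. Since $h_1$ has order two and separates the states of a level, Eq.~(\ref{upper}) follows.

For one-step extensions, $S_i=\{0,m_i+1,m_i+2,\ldots\}$ is contained in $S_d$, which is closed under addition. The planar construction for the pair $(i,d)$ therefore connects $(\nu_i,\nu_d)$ to $(0,\nu_i+\nu_d)$ by integrals of order at most $m_i+m_d+1$. Every state is thus connected to one of the form $(0,\ldots,0,n)$, and $N_*\le m_1+m_d+1$.

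To get the reverse inequality, take $n=m_1+m_d+1$. The level $\sum_i\nu_i=n$ contains the distinct states $(n,0,\ldots,0)$ and $(0,\ldots,0,n)$. Any state of this level other than the first has $\nu_2+\cdots+\nu_d\ge m_d+1$. Hence it has $\nu_1\le m_1$, which means $\nu_1=0$. By Eq.~(\ref{reach}), an integral of order less than $n$ cannot change $\nu_1$ by $n$. So $(n,0,\ldots,0)$ is a common eigenvector of all such integrals, and Eq.~(\ref{exact}) is proved.

\section{CONCLUSION}

The ladder operator method has been shown to give every integral of motion of a Hamiltonian that separates in cartesian coordinates into smooth confining potentials. The integrals form a finitely generated algebra, and the splitting of each level into unirreps can be read from the zeros of the polynomials $Q_\gamma$.

For all rational extensions of the oscillator, in any dimension, this gives a one-to-one correspondence between levels and positive finite-dimensional irreducible representations. The unions of unirreps found in Refs.~\cite{mq13,lmz}, and for the linear oscillator in Ref.~\cite{mq14}, therefore come from the use of a subalgebra. For other potentials, a level may be reducible even under the full algebra, and the algebra need not determine the spectrum.

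Two questions are left open. For an individual multi-step system, Eq.~(\ref{upper}) is only an upper bound on $N_*$. Also, our proofs concern regular potentials on the whole line. Extending them to the radial oscillators of Ref.~\cite{mq14} would require deciding which formal ladder operators respect the boundary condition at the origin.

\end{document}
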